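\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\title{Boolean algebras and theories preserved under reduced products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ty}{\mathbb S}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\SCP}{\mathrm{SCP}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\maketitle

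\begin{abstract}
We show that there are exactly nine possibilities for the class of filters whose reduced products preserve a complete theory, classical or continuous. For arbitrary theories, preservation under all reduced products can be tested on three filters and no fewer. We then prove that an unstable complete classical theory preserved under reduced products interprets an atomless Boolean algebra. In continuous logic we obtain a type-definable atomless Boolean algebra, and show that an interpretable one need not exist.
\end{abstract}

\section*{Introduction}

Say that a filter $F$ \emph{preserves} a theory $T$ if every reduced product $\prod_i M_i/F$ of models of $T$ is a model of $T$. Ultrafilters preserve all theories. The theories preserved by all filters are the Horn theories, by Keisler and Galvin \cite{Kei,Gal} in classical logic and by Goldbring and Keisler \cite{GK} in continuous logic. Extending work of Palyutin \cite{Pal} to metric structures, Fronteau \cite{Fro} proved two theorems on a \emph{complete} theory $T$. First, $T$ is preserved under reduced products if and only if it is preserved by the Fr\'echet filter, if and only if it satisfies a scheme called $\SCP$. Second, such a theory is stable as soon as it is NIP. We strengthen both results.

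The first one raises two questions: what happens for other filters, and what happens without completeness? The answers involve the Boolean algebra $2^F=\mathcal P(I)/F$. For a Boolean algebra $B$, let $B'$ be its quotient by the ideal generated by the atomic and the atomless elements.

\begin{main}\label{A}
Let $T$ be a complete theory, classical or continuous. The class of filters which preserve $T$ is one of the nine classes of Table~\ref{table}, and each of the nine occurs.
\end{main}

The Fr\'echet filter belongs only to the last class, that of all filters, which gives back the equivalence of the two preservation properties in \cite{Fro}. The table also shows that $F$ can replace the Fr\'echet filter there exactly when $2^F$ is atomless.

\begin{main}\label{B}
Let $\mathcal K$ be a class of filters. The following are equivalent:
\begin{enumerate}[(i)]
\item every theory, classical or continuous and not necessarily complete, which is preserved by the filters in $\mathcal K$ is preserved under all reduced products;
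\item $\mathcal K$ contains filters $F_1,F_2,F_3$ such that $2^{F_1}$ has four elements, $2^{F_2}$ is atomless, and $(2^{F_3})''$ has an atom.
\end{enumerate}
\end{main}

This sharpens the classical test by binary products and \emph{all} reduced powers \cite{Gal}, \cite[Proposition 6.2.6]{CK}. Both theorems are proved in Section~\ref{sec:pres}. They rest on the metric Feferman--Vaught theorem of Ghasemi \cite{Gha}, recalled in Section~\ref{sec:metric}, and on the multiplication of elementary types of Boolean algebras. That multiplication was studied by Olin \cite{Oli}. We reprove what we need of it in Section~\ref{sec:classical} and claim no novelty for the computation. See also \cite{Gal,Nel} for earlier uses of Boolean algebras in the study of reduced powers.

We turn to stability. In the classical setting, De Bondt, Farah and Vignati \cite{DFV} showed that an unstable complete theory preserved under reduced products has both the independence property and a definable preorder with infinite chains. Farah, Gannon and Touchard \cite{FGT} interpret $2^F$ in reduced products from classes which \emph{recognise coordinates}, a hypothesis that fails, for instance, for nilpotent groups. We show that instability alone produces a Boolean algebra.

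\begin{main}\label{C}
Let $T$ be a complete theory preserved under reduced products.
\begin{enumerate}[(a)]
\item If $T$ is classical, it is unstable if and only if it interprets, with parameters, an atomless Boolean algebra.
\item If $T$ is continuous and unstable, then in an $\aleph_1$-saturated model there is a type-definable set $H$, preordered by a condition $\rho(x,y)=0$, whose associated poset is an atomless Boolean algebra.
\item There is an unstable continuous $T$ as above which interprets, even with parameters, no infinite classical structure, no noncompact abelian group and no atomless metric Boolean algebra.
\end{enumerate}
\end{main}

Part (a) is proved in Section~\ref{sec:classical}, and parts (b) and (c) in Section~\ref{sec:pal}. The precise form of (b), Theorem~\ref{thm:metric}, characterises instability. It implies that NIP can be replaced in Fronteau's second theorem by $\mathrm{NTP}_2$, by $n$-dependence for any $n$, or by the absence of the strict order property. Finally, Proposition~\ref{prop:sharp} shows that the dichotomy already fails in the next to last class of Table~\ref{table}.

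\section*{Notations}

Filters are proper. We write $M_F$ for $\prod_i M_i/F$ and $M^F$ for a reduced power. Variables may stand for tuples. For continuous logic we follow \cite{BBHU}, with real-valued formulas, and classical structures carry the discrete metric. The one-element Boolean algebra is allowed only as a value of $B'$ or $B''$, and counts there as both atomic and atomless.

\tableofcontents

\section{The classical case}
\label{sec:classical}

Classical \emph{Palyutin formulas} are generated from atomic formulas by $\wedge$, $\exists$, $\forall$ and the operation $(\phi,\psi)\mapsto\exists x\,\phi\wedge\forall x\,(\phi\to\psi)$. Such a formula holds in a direct product exactly when it holds in every factor.

\begin{fact}[\cite{Pal}; see \cite{DFV} and {\cite[Section 1]{Fro}}]\label{fact:classical}
Let $T$ be a complete classical theory preserved under reduced products and $M\models T$. The diagonal embedding $M\to M\times M$ is elementary. If $T$ is unstable, there are a Palyutin formula $\phi(x,y)$ and $a,b$ in $M$ such that $\phi(M,a)$ and $\phi(M,b)$ are distinct and not disjoint.
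\end{fact}

Let $P$ be a poset with bounds $0\neq1$. An element $e$ is \emph{central} if some isomorphism $P\simeq P_1\times P_2$ sends it to $(1,0)$. This is a first-order property: it says that for some $e'$, the map $x\mapsto(x\wedge e,x\wedge e')$ is everywhere defined and is an isomorphism onto $[0,e]\times[0,e']$. By a theorem of Birkhoff \cite[Chapter III]{Bir}, the central elements form a Boolean algebra under the induced order, the \emph{centre} of $P$.

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Infinite Boolean algebras are unstable. Conversely, let $T$ be unstable and take $\phi,a,b$ as in Fact~\ref{fact:classical}, with $\phi(M,b)\not\subseteq\phi(M,a)$. Put $X_c=\phi(M,c)\cap\phi(M,b)$. The sets $X_c$ which contain $X_a$, ordered by inclusion, form an interpretable poset $P$ with bounds $X_a\subsetneq X_b$. Its centre is therefore interpretable.

In $M\times M$ we have $X_{(c,c')}=X_c\times X_{c'}$. As $X_a\neq\emptyset$, the same interpretation yields $P\times P$ there, so the diagonal $P\to P\times P$ is elementary. If $e\ne0$ is central in $P$, then $(e,0)$ is central in $P\times P$ and lies strictly between $(0,0)$ and $(e,e)$. By elementarity, $e$ is not an atom of the centre.
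\end{proof}

\subsection*{Elementary types of Boolean algebras}

Let $X$ be the Stone space of $B$. Starting from $D_0=X$, let $A_m$ be the set of isolated points of $D_m$, and put
\[L_m=D_m\setminus\bar A_m,\qquad D_{m+1}=\bar A_m\cap\bar L_m .\]
Then $D_1,D_2,\dots$ are the Stone spaces of $B',B'',\dots$, and $D_m=\bar A_m\cup\bar L_m$. The set $L_m$ has no isolated point. The construction commutes with passing to clopen subsets. The \emph{level} of $X$ is the largest $m$ with $D_m\neq\emptyset$, or $\infty$ if there is none. Let $\Ty$ be the compact space of complete theories of Boolean algebras. The \emph{type} of $X$ is the theory of $B$, and the type of a filter $F$ is the theory of $2^F$.

\begin{fact}\label{fact:BA}
\begin{enumerate}[(a)]
\item (Tarski, see \cite[Section 5.5]{CK}.) All spaces of level $\infty$ have the same type. In finite level $m$, the type is determined by $m$, by $\min(|A_m|,\omega)$ and by whether $L_m$ is empty. The conditions $|A_m|\geq n$ and $L_m\neq\emptyset$ are first-order.
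\item (Ershov, see \cite[Section 6.3]{CK}.) Every element of $\Ty$ is the type of a filter on $\omega$.
\item (See \cite{Ash,Bur,Oli}.) The type $st$ of $X\times Y$ depends only on the types $s,t$ of $X,Y$. If $B$ has type $s$ and $F$ has type $t$, then $B^F$ has type $st$.
\end{enumerate}
\end{fact}

Write $s+t$ for the type of a disjoint union. Let $a_m$ be the type for which $D_m$ is a point, and $\ell_m$ the one for which $D_m$ is nonempty and perfect. The types of finite level $m$ are, in obvious notation, $\ell_m$, $na_m$ and $na_m+\ell_m$ for $1\leq n\leq\omega$. The remaining type is denoted by $\infty$. In a sum, a type absorbs those of lower level. The unit for multiplication is $1=a_0$.

Write $s\leq t$ if $t=s$ or $t=s+s'$ for some $s'$. By Fact~\ref{fact:BA}(a) this is a partial order, and multiplication is monotone by distributivity. Note that $1\leq s$ if and only if $s\neq\ell_0$, and that $a_2\leq s$ if and only if $A_2\neq\emptyset$, if and only if $s\not\leq\ell_2$. Also, the finite sums of the $a_m$ and $\ell_m$ are dense in $\Ty$.

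\begin{lemma}\label{lem:mult}
We have $a_1\ell_1=\ell_2$, and $a_ma_2=a_{m+2}$ and $\ell_ma_2=\ell_{m+2}$ for $m\geq1$. The multiplicative idempotents of $\Ty$ are
\[1,\quad 1+\ell_0,\quad \omega a_0,\quad \omega a_0+\ell_0,\quad \omega a_1,\quad \ell_1,\quad \ell_2,\quad \infty,\quad \ell_0 .\]
\end{lemma}

\begin{proof}
Let $Z=X\times Y$. Write $A_iL_j$ for $A_i(X)\times L_j(Y)$, and similarly for other rectangles. Consider the following sets, where for $m\geq3$ we assume that $Y$ has type $a_2$.
\[
\begin{array}{c|l|l}
m & \mathcal A_m & \mathcal L_m\\ \hline
0 & A_0A_0 & L_0A_0\cup A_0L_0\cup L_0L_0\\
1 & A_1A_0\cup A_0A_1 & L_1A_0\cup A_0L_1\\
2 & A_2A_0\cup A_0A_2 & L_2A_0\cup A_1L_1\cup L_1A_1\cup A_0L_2\\
\text{odd}\geq3 & A_mA_0\cup A_{m-1}A_1\cup A_{m-2}A_2 & L_mA_0\cup A_{m-1}L_1\cup L_{m-2}A_2\\
\text{even}\geq4 & A_mA_0\cup A_{m-2}A_2 & L_mA_0\cup A_{m-1}L_1\cup L_{m-1}A_1\cup L_{m-2}A_2
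\end{array}
\]
We claim that $D_m(Z)=\bar{\mathcal A}_m\cup\bar{\mathcal L}_m$ and $A_m(Z)=\mathcal A_m$. The first equality is clear for $m=0$. Assume it for $m$.

Among the sets $A_i,L_i$ of a space, one can meet the closure of another only if the latter has a smaller index. In row $m$ all rectangles have total index $m$, so none meets the closure of another. Those in $\mathcal A_m$ are discrete and those in $\mathcal L_m$ have no isolated point. Hence $A_m(Z)=\mathcal A_m$, the set $\mathcal L_m$ is dense in $L_m(Z)$, and $D_{m+1}(Z)=\bar{\mathcal A}_m\cap\bar{\mathcal L}_m$. Intersecting rectangle by rectangle, with $\bar A_i\cap\bar L_i=D_{i+1}=\bar A_{i+1}\cup\bar L_{i+1}$, we find that $D_{m+1}(Z)$ equals
\[
\begin{array}{ll}
D_1\bar A_0\cup\bar A_0D_1 & (m=0),\\
D_2\bar A_0\cup\bar A_1\bar L_1\cup\bar L_1\bar A_1\cup\bar A_0D_2 & (m=1),\\
D_{m+1}\bar A_0\cup\bar A_mD_1\cup D_{m-1}A_2 & (m\geq2\text{ even, $Y$ of type }a_2),\\
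D_{m+1}\bar A_0\cup\bar A_m\bar L_1\cup\bar L_m\bar A_1\cup D_{m-1}A_2 & (m\geq3\text{ odd, $Y$ of type }a_2).
\end{array}
\]
In each case this is $\bar{\mathcal A}_{m+1}\cup\bar{\mathcal L}_{m+1}$, which proves the claim.

Row $2$ gives $a_1\ell_1=\ell_2$ and $\ell_2^2=\ell_2$. If $X$ has finite level $m\geq1$ and $Y$ has type $a_2$, then $D_{m+2}(Z)=D_mA_2$ is homeomorphic to $D_m(X)$. This gives the other two formulas. It also shows that a type $s\geq a_2$ of finite level is not idempotent, since $s^2\geq sa_2$ has higher level. The type $\infty$ is idempotent because $\infty^2\geq\infty$.

It remains to treat levels $0$ and $1$. In level $1$ the set $A_0$ is infinite. If $A_1$ and $L_1$ are both nonempty, the square has level at least $2$ by row $2$. Otherwise rows $1$ and $2$ give $(na_1)^2=\omega a_1$ and $\ell_1^2=\ell_1$. In level $0$ we have $\ell_0^2=\ell_0$, $(na_0)^2=n^2a_0$ and $(na_0+\ell_0)^2=n^2a_0+\ell_0$, with $n^2$ a cardinal product.
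\end{proof}

\section{Reduced products of metric structures}
\label{sec:metric}

In a reduced product of metric structures, the distance and the predicates are evaluated by $\limsup_{i\to F}$. In particular, a binary product carries the maximum of the values in its factors. We use the following form of the Feferman--Vaught theorem.

\begin{fact}[\cite{Gha}, {\cite[Theorem 16.3.3]{Far}}]\label{fact:FV}
For every sentence $\phi$ and $\epsilon>0$ there are sentences $\psi_1,\dots,\psi_n$ and a finite set $\Sigma$ of formulas of Boolean algebras such that, in all reduced products, $\phi^{M_F}$ is determined up to $\epsilon$ by which formulas of $\Sigma$ hold in $2^F$ of the classes of the sets $\{i:\psi_j^{M_i}>0\}$.
\end{fact}

\begin{lemma}\label{lem:FV}
\begin{enumerate}[(a)]
\item If all $M_i$ are models of a complete theory $T$, the theory of $M_F$ depends only on $T$ and on the type $s$ of $F$. Call it $T^s$. The map $s\mapsto T^s$ is continuous, $T^1=T$ and $(T^s)^t=T^{st}$. The product of a model of $T^s$ and a model of $T^t$ satisfies $T^{s+t}$.
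\item For every reduced product $M_F$, sentence $\phi$ and $\epsilon>0$, there is a finite product $N=\prod_jM_{i_j}^{F_j}$ such that $|\phi^N-\phi^{M_F}|\leq\epsilon$ and the types of the $F_j$ add up to the type of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the sets in Fact~\ref{fact:FV} are empty or full, so $\phi^{M_F}$ is determined up to $\epsilon$ by finitely many sentences about $2^F$. This gives the existence and continuity of $T^s$. We have $(M^G)^F\simeq M^{F\otimes G}$ for the Fubini product $F\otimes G$, whose type is the product of the types by Fact~\ref{fact:BA}(c). For sums, use the disjoint union of the index sets, and the fact that products respect elementary equivalence by Fact~\ref{fact:FV}.

For (b), partition $I$ according to which of the conditions $\psi_j>0$ hold, and on each piece replace all factors by a single one of them. This changes $\phi$ by at most $\epsilon$. Take for $F_j$ the restrictions of $F$ to the pieces which are nonzero in $2^F$.
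\end{proof}

Continuous \emph{Palyutin formulas} \cite{Fro} are generated from atomic formulas by nondecreasing unary connectives, $\max$, $\inf$, $\sup$ and the operation
\begin{equation}\label{eq:h}
(\phi,\psi)\longmapsto\max\Big(\inf_x\phi,\ \sup_x\min(D\phi,\Delta,\psi)\Big),
\end{equation}
where $D$ is a nonincreasing unary connective and $D\Delta=\Delta$. We allow $x$ to be a finite tuple in \eqref{eq:h}; the proof in \cite{Fro} of (a) below is unchanged.

\begin{fact}[{\cite[Section 3]{Fro}}]\label{fact:Fro}
\begin{enumerate}[(a)]
\item Every Palyutin formula $\theta$ satisfies $\theta^{M_F}(a_F)=\limsup_{i\to F}\theta^{M_i}(a_i)$.
\item A complete theory $T$ is preserved under reduced products if and only if it satisfies $\SCP$, that is, for all Palyutin $\phi,\psi_j$ with parameters and nonincreasing $D_j$,
\[\inf_x\max(\phi,D_1\psi_1,\dots,D_n\psi_n)\leq\max_j\inf_x\max(\phi,D_j\psi_j).\]
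\item Modulo such a $T$, every formula is a uniform limit of continuous combinations of Palyutin formulas. Thus Palyutin formulas determine types and the convergence of types.
\item Such a $T$ is unstable if and only if there are a Palyutin formula $\phi\geq0$ and $a,b,u,v$ in a model with $|\phi(u,a)-\phi(u,b)|>\max(\phi(v,a),\phi(v,b))$.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{mix} of two tuples $b,c$ over a set $C$ is a tuple $e$ such that $\theta(e)=\max(\theta(b),\theta(c))$ for every Palyutin formula $\theta$ with parameters in $C$.
\end{definition}

\begin{lemma}\label{lem:mix}
Let $N$ be an $\aleph_1$-saturated model of a complete theory $T$. Then $T$ is preserved under reduced products if and only if any two tuples of the same finite or countable length have a mix in $N$ over any countable set.
\end{lemma}

\begin{proof}
If $T$ is preserved, then $N\times N\models T$, and the diagonal is elementary by Fact~\ref{fact:Fro}(a) and (c). The tuple $(b,c)$ of $N\times N$ is a mix of $b$ and $c$, and its type over $C$ is realised in $N$.

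Conversely, let $r$ exceed the right-hand side of an instance of $\SCP$, and choose $b_j$ with $\phi(b_j)<r$ and $D_j\psi_j(b_j)<r$. Mixing $b_1,\dots,b_n$ successively over the parameters gives $e$ with $\phi(e)<r$ and $\psi_j(e)\geq\psi_j(b_j)$. Hence $D_j\psi_j(e)<r$ for all $j$.
\end{proof}

\section{Palyutin formulas and Boolean algebras}
\label{sec:pal}

The definition of the centre quantifies over the poset, which in continuous logic is only a zero set. We therefore need another construction, a kind of convex hull of two points.

Fix a complete theory $T$ preserved under reduced products, an $\aleph_1$-saturated $N\models T$, and two finite tuples $\zero,\one$ of the same length in $N$.

\begin{definition}
For nonempty $S\subseteq\{\zero,\one\}^n$, let $I(S)$ be the set of nonnegative Palyutin formulas with parameters $\zero,\one$ which vanish on $S$. The \emph{hull} $\hull S$ is their common zero set in $N$. Put $H=\hull{\{\zero,\one\}}$.
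\end{definition}

The set $I(S)$ is closed under $\max$ and positive multiples. If a Palyutin formula $\theta$ over $\zero,\one$ is $\leq0$ on $S$, then it is $\leq0$ on $\hull S$, since $\max(\theta,0)\in I(S)$. The next lemma extends this to inequalities between two formulas.

\begin{lemma}\label{lem:transfer}
Let $Q=\hull{S'}$ be a hull and let $\alpha(y,z),\beta(y,z)$ be nonnegative Palyutin formulas over $\zero,\one$. Suppose that $\beta\leq\alpha$ on $S\times Q$, and that $\alpha(s,\cdot)$ has a zero in $Q$ for every $s\in S$. Then $\beta\leq\alpha$ on $\hull S\times Q$.
\end{lemma}

\begin{proof}
Let $0<r<r'$. No $(s,z)\in S\times Q$ satisfies $\alpha\leq r$ and $\beta\geq r'$. By saturation and rescaling, there is $\chi\in I(S')$ such that, with $\gamma(y,z)=\max(\alpha(y,z),\chi(z))$,
\[\gamma(s,z)\leq r\ \Longrightarrow\ \beta(s,z)<r'\qquad\text{for all $s\in S$ and all $z$ in $N$.}\]
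Moreover $\inf_z\gamma(s,z)=0$ for $s\in S$. So the formula
\[\max\Big(\inf_z\gamma,\ \sup_z\min(r-\gamma,\ r/2,\ \beta-r')\Big)\]
is $\leq0$ on $S$. It has the form \eqref{eq:h}, so it is $\leq0$ on $\hull S$. Thus $\alpha<r$ implies $\beta\leq r'$ on $\hull S\times Q$. As $r$ and $r'$ were arbitrary, we are done.
\end{proof}

\begin{lemma}\label{lem:hull}
If $\pi$ is a coordinate projection, then $\pi\hull S=\hull{\pi S}$. Moreover $\hull{S\times S'}=\hull S\times\hull{S'}$. In particular $H^n=\hull{\{\zero,\one\}^n}$.
\end{lemma}

\begin{proof}
Adding dummy variables gives $\pi\hull S\subseteq\hull{\pi S}$. Let $c\in\hull{\pi S}$. If $\theta(y,z)\in I(S)$, then $\inf_z\theta\in I(\pi S)$, so $\inf_z\theta(c,z)=0$. By saturation, $(c,z)\in\hull S$ for some $z$. For products, one inclusion follows by projecting. For the other, apply Lemma~\ref{lem:transfer} with $\alpha=0$ and $\beta\in I(S\times S')$.
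\end{proof}

A \emph{splitting norm} on a Boolean algebra $B$ is a map $\nu:B\to[0,1]$ which vanishes exactly at $0$, with $\nu(1)=1$ and $\nu(b\vee c)=\max(\nu(b),\nu(c))$, and such that every $b$ is the disjoint union of two elements of norm $\nu(b)$. An algebra with a splitting norm is atomless. By repeated splitting, it has a countable atomless subalgebra $B_0$ whose nonzero elements all have norm $1$.

\begin{theorem}\label{thm:metric}
With $T$ and $N$ as above, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is unstable;
\item there are a set $H\subseteq N^k$ type-definable over a finite set, a Palyutin formula $\rho(x,y)$, and a surjection $x\mapsto[x]$ from $H$ onto a Boolean algebra $B$ with a splitting norm $\nu$, such that $\rho(x,y)=\nu([x]\setminus[y])$ for all $x,y\in H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (ii), an infinite chain in $B_0$ shows that $\rho$ is unstable.

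Assume (i) and take $\phi,a,b,u,v$ in $N$ as in Fact~\ref{fact:Fro}(d). After exchanging $a$ and $b$ if necessary, $\phi(u,a)$ exceeds $\phi(u,b)$, $\phi(v,a)$ and $\phi(v,b)$. Composing with a nondecreasing connective, we may assume that $0\leq\phi\leq1$, that $\phi(u,a)=1$, and that the other three values are $0$. Put $\zero=(v,a)$, $\one=(u,b)$ and $\rho((x,y),(x',y'))=\phi(x,y')$. Then
\[\rho(\one,\zero)=1,\qquad\rho(\zero,\zero)=\rho(\zero,\one)=\rho(\one,\one)=0 .\]
Let $H$ be the hull of $\{\zero,\one\}$. The formulas $\rho(x,x)$, $\rho(\zero,x)$ and $\rho(x,\one)$ vanish on $H$.

\begin{description}
\item[The order.] For $x\in H$, the inequality $\rho(x,z)\leq\rho(x,\zero)$ holds when $z\in\{\zero,\one\}$, and its right-hand side vanishes at $x=\zero$. By Lemma~\ref{lem:transfer} it holds for all $x,z\in H$. Symmetrically, $\rho(x,z)\leq\rho(\one,z)$ on $H^2$. Therefore
\begin{equation}\label{eq:tri}
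\rho(x,z)\leq\max(\rho(x,y),\rho(y,z))
\end{equation}
for $y\in\{\zero,\one\}$ and $(x,z)\in H^2$. The right-hand side vanishes at $(x,z)=(\zero,\one)$, so by Lemma~\ref{lem:transfer} again, \eqref{eq:tri} holds on $H^3$. Thus $\rho=0$ is a preorder on $H$. Let $B$ be the associated poset. Its bounds are $[\zero]\neq[\one]$, and $\rho$ is well defined on $B$ by \eqref{eq:tri}.

\item[The operations.] Let $c_1,\dots,c_n\in H$. Let $\mathbb F$ be the Boolean algebra of all maps $\{\zero,\one\}^n\to\{\zero,\one\}$, and put $S=\{(t(s))_{t\in\mathbb F}:s\in\{\zero,\one\}^n\}$. By Lemma~\ref{lem:hull} there is $(c_t)_{t\in\mathbb F}\in\hull S$ such that $c_t=c_i$ when $t$ is the $i$-th projection, and all $c_t$ lie in $H$. By the definition of the hull, $t\mapsto[c_t]$ preserves the order and the bounds. Moreover, for $x\in H$,
\begin{equation}\label{eq:ops}
\begin{aligned}
\rho(x,c_{t\wedge t'})&\leq\max(\rho(x,c_t),\rho(x,c_{t'})),\\
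\rho(c_{t\vee t'},x)&\leq\max(\rho(c_t,x),\rho(c_{t'},x)).
\end{aligned}
\end{equation}
Indeed, at a point of $S$, each of the coordinates $t\wedge t'$ and $t\vee t'$ equals the coordinate $t$ or the coordinate $t'$. The right-hand sides vanish at $x=\zero$ and $x=\one$ respectively, so Lemma~\ref{lem:transfer} applies.

Hence $[c_{t\wedge t'}]$ and $[c_{t\vee t'}]$ are the meet and the join of $[c_t]$ and $[c_{t'}]$ in $B$. So $B$ is a lattice, and each of its finite subsets lies in the image of a Boolean algebra under a homomorphism of bounded lattices. It follows that $B$ is distributive and complemented.

\item[The norm.] Put $\nu(b)=\rho(b,0)$ for $b\in B$. By \eqref{eq:tri} and \eqref{eq:ops}, $\nu(b\vee c)=\max(\nu(b),\nu(c))$. Using $0=c\wedge\neg c$ and $b=(b\setminus c)\vee(b\wedge c)$, the same inequalities give
\[\nu(b\setminus c)\leq\rho(b\setminus c,c)\leq\rho(b,c)\leq\rho(b\setminus c,c)\leq\nu(b\setminus c).\]
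Finally, let $c\in H$ and let $e$ be a mix of $c$ and $\zero$ over $c,\zero,\one$. Then $e\in H$, $\rho(e,c)=0$ and $\rho(e,\zero)=\rho(c,e)=\rho(c,\zero)$. So $[e]$ and $[c]\setminus[e]$ split $[c]$ as required.\qedhere
\end{description}
\end{proof}

This proves Theorem~\ref{C}(b). See \cite{BY,Por} for the continuous versions of the following properties, each of which implies instability.

\begin{corollary}
An unstable complete theory preserved under reduced products has the strict order property and $\mathrm{TP}_2$, and is not $n$-dependent for any $n$.
\end{corollary}

\begin{proof}
Keep the notation of the last proof. Let $\psi(x,y)=\max(\rho(x,y),\rho(x,\one))$. In the direct power $N^m\models T$, its instances at $y=(\one,\dots,\one,\zero,\dots,\zero)$ form a pointwise decreasing chain of $m+1$ functions at mutual uniform distance $1$. This gives the strict order property.

For $t\in\mathbb F$, the map $(c_1,\dots,c_n)\mapsto\nu(t([c_1],\dots,[c_n]))=\rho(c_t,\zero)$ has a closed graph over the space of types in $H^n$, as one sees by projecting $\hull S$. It is thus continuous, and extends to a definable predicate. Embed $\mathcal P(\{1,\dots,m\}^n)$ in $B_0$ and let $x_k$ range over the sets $\{s:s_k=i\}$. Then $\nu(x_1\wedge\dots\wedge x_n\wedge y)$ shatters a box of side $m$, so $n$-dependence fails.

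For $\chi\in I(\{\zero,\one\})$ let $\phi_\chi(x,y)=\max(\chi(x),\rho(x,y),1-\rho(x,\zero))$. No element of norm $1$ lies below two disjoint elements. By compactness there are $\chi$ and $\epsilon>0$ such that $\inf_x\max(\phi_\chi(x,y),\phi_\chi(x,y'))\geq\epsilon$ whenever $y,y'\in H$ and $\nu([y]\wedge[y'])=0$. Every countable Boolean algebra embeds in $B_0$, so $B_0$ contains an infinite array whose rows are pairwise disjoint families and whose paths have the finite intersection property. This array witnesses $\mathrm{TP}_2$ for $\phi_\chi$.
\end{proof}

\subsection*{A counterexample to interpretability}

We now build a metric space in which an approximate mix of $b$ and $c$ is carried to an approximate mix of $c$ and $b$ by a power of an isometry close to the identity. The signature contains only the distance.

For $p\geq1$ let $m_p=p^{2p}$ and $\Omega_p=(\mathbb Z/2m_p\mathbb Z)^\omega$, with the uniform product measure. Let $V$ be the space of real functions on $\prod_p\Omega_p$ which depend on finitely many of the coordinates $(p,n)$. For $f\in V$ put $|f|_0=|f|$, and let $|f|_p$ be the $L^p(\Omega_p)$-norm of $|f|_{p-1}$, a function of the remaining variables. For large $p$ it is a constant $\|f\|$ independent of $p$. This defines a norm which is monotone in $|f|$, with $\|1\|=1$. The operators $\tau_{p,n}$ which shift the coordinate $(p,n)$ by $1$ are commuting isometries.

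If a set $E$ depends only on the coordinate $(p,n)$, then
\begin{equation}\label{eq:max}
\max(\|f1_E\|,\|f1_{E^c}\|)\leq\|f\|\leq2^{1/p}\max(\|f1_E\|,\|f1_{E^c}\|).
\end{equation}
Indeed, $|f|_q^p\leq|f1_E|_q^p+|f1_{E^c}|_q^p$ is an equality for $q=p$, and it persists for $q>p$ by the triangle inequality in $L^{q/p}$. Let $M$ be the completion of
\[M_0=\{f\in V:\ 0\leq f\leq1\text{ and }\|f-\tau_{p,n}f\|\leq1/p\text{ for all }p,n\}.\]
From now on, $N$ is an ultrapower of $M$ by a nonprincipal ultrafilter on $\omega$. It is $\aleph_1$-saturated.

\begin{lemma}\label{lem:example}
Let $C\subseteq N$ be countable. For each $p$ there are an automorphism $\tau_p$ of $N$ fixing $C$ pointwise, a power $\sigma_p$ of $\tau_p$, and a map $\mu_p:C^2\to N$, such that:
\begin{enumerate}[(a)]
\item $d(x,\tau_px)\leq1/p$ for all $x\in N$;
\item $\sigma_p\mu_p(b,c)=\mu_p(c,b)$;
\item $\lim_p\theta(\mu_p(b,c),a)=\max(\theta(b,a),\theta(c,a))$ for all Palyutin $\theta$ and tuples $a,b,c$ in $C$, where $\mu_p$ is applied coordinatewise.
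\end{enumerate}
\end{lemma}

\begin{proof}
We first work in $M_0$ with a fixed pair $(p,n)$. Let $\tau=\tau_{p,n}$, $\sigma=\tau^{m_p}$ and $\kappa=2^{1/p}+1/p$. Let $E$ be the set where the coordinate $(p,n)$ lies in $\{0,\dots,m_p-1\}$. Then $\sigma$ exchanges $1_E$ and $1_{E^c}$, and $\|1_E-\tau1_E\|=m_p^{-1/p}=p^{-2}$.

Given $f,g\in M_0$, put $h=f1_E+g1_{E^c}$. For $(q,k)\neq(p,n)$, \eqref{eq:max} gives $\|h-\tau_{q,k}h\|\leq2^{1/p}/q$. Also,
\[h-\tau h=(f-\tau f)1_E+(g-\tau g)1_{E^c}+(\tau f-\tau g)(1_E-\tau1_E)\]
has norm at most $2^{1/p}/p+p^{-2}=\kappa/p$. Hence $\mu(f,g):=h/\kappa$ belongs to $M_0$.

Let $P=\{f1_E:f\in M_0\}$ and $P'=\{f1_{E^c}:f\in M_0\}$, and define $\iota:M_0\to P\times P'$ by $\iota f=(f1_E,f1_{E^c})$. By \eqref{eq:max}, $\iota$ changes distances by at most $\kappa-1$. Every point $(f1_E,g1_{E^c})$ is within $\kappa-1$ of $\iota\mu(f,g)$. By induction on a formula $\theta$, using its uniform continuity at quantifier steps, $\iota$ changes the value of $\theta$ by at most an amount which depends only on $\theta$ and $p$ and tends to $0$ as $p\to\infty$. Write $\approx$ for equality up to such an amount. Formulas have the same values in a space and in its completion, so for Palyutin $\theta$ and tuples $f,g$, Fact~\ref{fact:Fro}(a) gives
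\begin{align*}
\theta^M(f)&\approx\max\big(\theta^P(f1_E),\theta^{P'}(f1_{E^c})\big),\\
\theta^M(\mu(f,g))&\approx\max\big(\theta^P(f1_E),\theta^{P'}(g1_{E^c})\big).
\end{align*}
Now suppose that $f$ and $g$ do not depend on the coordinate $(p,n)$. They are fixed by $\tau$, and $\sigma\mu(f,g)=\mu(g,f)$. As $\sigma$ is an isometry of $P$ onto $P'$, the two terms in the first maximum are equal, and likewise for $g$. Hence $\theta^M(\mu(f,g))\approx\max(\theta^M(f),\theta^M(g))$. Note also that $\|\mu(f,f)-f\|\leq\kappa-1$.

Finally, write $C=\{c^k:k<\omega\}$ and represent $c^k$ by a sequence $(c^k_i)_i$ in $M_0$. Choose $n_i$ such that $c^0_i,\dots,c^i_i$ do not depend on the coordinate $(p,n_i)$. Let $\tau_p,\sigma_p,\mu_p$ be the ultraproducts of the maps attached to the pairs $(p,n_i)$. Then (a) and (b) hold, and (c) follows by applying the above to the tuples $(b,a)$ and $(c,a)$.
\end{proof}

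Recall the form of a definable set in an imaginary sort over a countable set $C$ \cite{BBHU,BU}. It is a quotient $G=X/\delta$, where $\delta$ is a $C$-definable pseudometric on $N^\omega$ and $X$ is a nonempty $\delta$-closed set such that $\delta(x,X)$ is a $C$-definable predicate. Operations on $G$ definable over $C$ are uniformly continuous and commute with the automorphisms fixing $C$. The domain of an interpreted classical structure is a uniformly discrete $G$.

\begin{proof}[Proof of Theorem~\ref{C}(c)]
Let $T$ be the theory of $M$. By Lemma~\ref{lem:example}(c) and saturation, mixes exist in $N$, so $T$ is preserved under reduced products by Lemma~\ref{lem:mix}. It is unstable by Fact~\ref{fact:Fro}(d), applied to $\phi=d$ and the constant functions $a=0$, $v=1/2$, $b=u=1$.

An interpretation uses countably many parameters, whose type is realised in $N$, so we may work in $N$. Let $G=X/\delta$ be uniformly discrete or an abelian group, defined over a countable set $C$. We show that $G$ is totally bounded.

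We claim that if $b,c\in X$ and $\tp(b,c/C)=\tp(c,b/C)$, then $\delta(b,c)=0$. Apply Lemma~\ref{lem:example} to $C$ together with the coordinates of $b$ and $c$. By (a) and the uniform continuity of $\delta$, we have $\sup_x\delta(x,\tau_px)\to0$. It follows that
\begin{equation}\label{eq:small}
\sup_{x\in X}\delta(x,\sigma_px)\longrightarrow0 .
\end{equation}
Indeed, if $G$ is uniformly discrete, then $\tau_p$ acts trivially on $G$ for large $p$. If $G$ is an abelian group and $\sigma_p=\tau_p^m$, then
\[\sigma_px=x+\tau_py-y,\qquad\text{where }y=x+\tau_px+\dots+\tau_p^{m-1}x,\]
and \eqref{eq:small} follows from the uniform continuity of $(x,z,y)\mapsto x+z-y$.

Let $e_p=\mu_p(b,c)$. For Palyutin $\theta$ over $C$, (b) and (c) show that $\theta(e_p,\sigma_pe_p)$ tends to $\max(\theta(b,c),\theta(c,b))=\theta(b,c)$. By Fact~\ref{fact:Fro}(c), $\tp(e_p,\sigma_pe_p/C)$ tends to $\tp(b,c/C)$. Hence $\delta(e_p,X)\to0$ and $\delta(e_p,\sigma_pe_p)\to\delta(b,c)$. On the other hand,
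\[\delta(e_p,\sigma_pe_p)\leq2\delta(e_p,X)+\sup_{x\in X}\delta(x,\sigma_px)\longrightarrow0 .\]
This proves the claim.

If $G$ is not totally bounded, Ramsey's theorem and saturation give a $C$-indiscernible sequence $(b_i)_{i<\omega}$ in $X$ with $\delta(b_1,b_2)>0$. Let $e$ be a mix of $b_0$ and $b_3$ over $C,b_1,b_2$. For $i\in\{1,2\}$ and Palyutin $\theta$ over $C$, indiscernibility gives
\[\theta(b_i,e)=\max(\theta(b_1,b_0),\theta(b_0,b_1))=\theta(e,b_i).\]
So $\tp(b_i,e/C)=\tp(e,b_i/C)$, and in particular $e\in X$. By the claim $\delta(b_1,e)=\delta(b_2,e)=0$, a contradiction.

Thus interpretable classical structures are finite and interpretable abelian groups are compact. A Boolean algebra is an abelian group under symmetric difference, and compact Hausdorff topological Boolean algebras are atomic \cite{Str}.
\end{proof}

\section{Preservation theorems}
\label{sec:pres}

We first prove Theorem~\ref{A} in the following more precise form.

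\begin{theorem}\label{thm:nine}
Let $T$ be a complete theory. There is a unique idempotent $e\in\Ty$ such that a filter of type $s$ preserves $T$ if and only if $se=e$. This condition always holds if $e=\ell_0$, and is equivalent to $1\leq s\leq e$ otherwise. Every idempotent arises from some classical $T$.
\end{theorem}

\begin{proof}
Clearly $s\ell_0=\ell_0$ for all $s$. Let $e\neq\ell_0$ be an idempotent. If $e=st$, then $1\leq s$ and $1\leq t$, since a product has an isolated point only if both factors do; hence $s\leq st=e$. If $1\leq s\leq e$, then $e\leq se\leq e^2=e$. This proves the second assertion. It also shows, for every idempotent $e$, that $se=e$ whenever $s$ divides $e$.

By Lemma~\ref{lem:FV}(a), the types of the filters preserving $T$ form a closed submonoid $S=\{s:T^s=T\}$ of $\Ty$. We use the standard minimal ideal argument for compact semigroups. Multiplication by $s$ is continuous, by the same lemma applied to the theory $s$. So the sets $sS$ for $s\in S$ are compact. As $stS\subseteq sS\cap tS$, they have a common element $k$. Write $k=k^2u$ with $u\in S$. Then $e=ku$ is an idempotent of $S$ which every $s\in S$ divides, so $se=e$ for all $s\in S$. Conversely, if $se=e$, then $T^s=(T^e)^s=T^e=T$.

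If $e'$ is another such idempotent, then $e=ee'=e'$. Finally, $e$ is itself a complete classical theory, and $e^s=es$ by Fact~\ref{fact:BA}(c). Its idempotent is therefore $e$.
\end{proof}

Lemma~\ref{lem:mult} lists the idempotents, and Table~\ref{table} translates the condition $se=e$ for each of them. This completes the proof of Theorem~\ref{A}.

\begin{table}[ht]
\centering
\begin{tabular}{||c|l||}
\hline
Idempotent of $T$ & $F$ preserves $T$ if and only if $B=2^F$ satisfies\\
\hline\hline
$1$ & $B$ has two elements\\ \hline
$1+\ell_0$ & $B$ has exactly one atom\\ \hline
$\omega a_0$ & $B$ is atomic\\ \hline
$\omega a_0+\ell_0$ & $B$ has an atom and $B'$ has one element\\ \hline
$\omega a_1$ & $B$ has an atom and $B'$ is atomic\\ \hline
$\ell_1$ & $B$ has an atom and $B'$ is atomless\\ \hline
$\ell_2$ & $B$ has an atom and $B''$ is atomless\\ \hline
$\infty$ & $B$ has an atom\\ \hline
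$\ell_0$ & no condition\\ \hline
\end{tabular}
\caption{The filters which preserve a complete theory}
\label{table}
\end{table}

\begin{proof}[Proof of Theorem~\ref{B}]
Condition (ii) says that $\mathcal K$ contains filters of types $2a_0$ and $\ell_0$ and a filter of type $\geq a_2$. Write $M^s$ for a reduced power of $M$ by a filter of type $s$.

Assume (ii) and let $T$ be preserved by $F_1,F_2,F_3$. Let $S$ be the set of types $s$ such that $M^s\models T$ for every $M\models T$. By Lemma~\ref{lem:FV}(a), $S$ is a closed submonoid of $\Ty$, and it contains $\ell_0$. Placing models $M$ and $N$ on the two atoms of $2^{F_1}$ gives a product of ultrapowers of $M$ and $N$, which is elementarily equivalent to $M\times N$. So $T$ is preserved under finite products, and $S$ is closed under addition.

Let $s\in\{a_1,\ell_1,a_2\}$ and $M\models T$. Since $s\leq a_2$, the restriction of $F_3$ to some set $J$ has type $s$. Take the factor $M$ on $J$ and the factor $M^{\ell_0}$ elsewhere. The resulting $F_3$-product is a model of $T$. It is elementarily equivalent to $M^s$ or to $M^s\times M^{\ell_0}$, and $s+\ell_0=s$. Hence $s\in S$. By Lemma~\ref{lem:mult}, $S$ contains all $a_m$ and $\ell_m$. Their finite sums are dense, so $S=\Ty$. Thus finite products of reduced powers of models of $T$ are models of $T$. By Lemma~\ref{lem:FV}(b), so are all reduced products.

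Now assume that (ii) fails. By Fact~\ref{fact:BA}(b), a sentence which holds in the two-element Boolean algebra and fails in some other Boolean algebra is not preserved under reduced products. In each case we give such a sentence which is preserved by $\mathcal K$; it includes the axioms of Boolean algebras.
\begin{itemize}
\item If $\mathcal K$ has no filter of type $2a_0$, take ``$B$ does not have exactly four elements''. If $F\in\mathcal K$ is not an ultrafilter, $2^F$ has at least eight elements and embeds in every $F$-product of Boolean algebras.
\item If $\mathcal K$ has no filter of type $\ell_0$, take ``$B$ has an atom'', the example of Chang and Morel \cite{CM}. For $F\in\mathcal K$, an $F$-product has an ultraproduct of the same family as a direct factor, and so has an atom.
\item If all types in $\mathcal K$ are $\leq\ell_2$, take ``$B''$ is atomless''. It defines the set of types $\leq\ell_2$, which is closed under summands, sums and products because $\ell_2+\ell_2=\ell_2^2=\ell_2$. Preservation follows from Lemma~\ref{lem:FV}(b).\qedhere
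\end{itemize}
\end{proof}

We end by showing that the hypothesis of Theorem~\ref{C}, which is the last line of Table~\ref{table}, cannot be relaxed to the line above it.

\begin{proposition}\label{prop:sharp}
There is an unstable NIP classical complete theory which is preserved by every filter $F$ such that $2^F$ has an atom.
\end{proposition}

\begin{proof}
Use binary symbols $E,E_1,E_2$ and unary symbols $P,Q$. Call a structure a \emph{grid} if $E$ always holds, $E_1$ and $E_2$ are equivalence relations with infinitely many classes, $P$ and $Q$ are disjoint, and each \emph{cell} (the intersection of any $E_1$-class with any $E_2$-class) has infinitely many points in $P$ and in $Q$. A grid is \emph{full} if each cell also has infinitely many points outside $P\cup Q$. Countable full grids are isomorphic, so all full grids are elementarily equivalent. Reduced products of grids are grids, and the product of two grids is full.

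Let $G$ be the countable grid with cells indexed by $\mathbb Q^2$ in which the cell $(q,r)$ has infinitely many points outside $P\cup Q$ if $q<r$, and none otherwise. Let $O$ be the one-point structure in which all relations hold. Let $M$ be the disjoint union of $\aleph_0$ copies of each of $O$, $G$ and $G\times G$. It has the order property, and it is NIP because it is interpretable in $(\mathbb Q,<)$.

The structure $M^F$ is the disjoint union of its $E$-classes, which are the $F$-products of components of $M$. Consider the set of indices where the component is not a copy of $O$. If it is zero in $2^F$, the class is $O$. If it is an atom, the class is an ultraproduct, elementarily equivalent to $G$ or to $G\times G$. Otherwise the class is a product of two grids, hence elementarily equivalent to $G\times G$. When $2^F$ has an atom, each of the three theories occurs infinitely often: put an arbitrary component on the atom and a copy of $O$ elsewhere. An Ehrenfeucht--Fra\"iss\'e game played component by component gives $M^F\equiv M$, and we conclude by Lemma~\ref{lem:FV}(a).
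\end{proof}

\begin{thebibliography}{BBHU08}

\bibitem[Ash75]{Ash} C.~J. Ash. Reduced powers and Boolean extensions. \emph{J. London Math. Soc. (2)} 9 (1975), 429--432.

\bibitem[BBHU08]{BBHU} I.~Ben Yaacov, A.~Berenstein, C.~W. Henson and A.~Usvyatsov. Model theory for metric structures. In \emph{Model Theory with Applications to Algebra and Analysis, Vol.~2}, Cambridge University Press, 2008.

\bibitem[Ben13]{BY} I.~Ben Yaacov. On theories of random variables. \emph{Israel J. Math.} 194 (2013), 957--1012.

\bibitem[Bir67]{Bir} G.~Birkhoff. \emph{Lattice Theory}, third edition. American Mathematical Society, 1967.

\bibitem[BU10]{BU} I.~Ben Yaacov and A.~Usvyatsov. Continuous first order logic and local stability. \emph{Trans. Amer. Math. Soc.} 362 (2010), 5213--5259.

\bibitem[Bur75]{Bur} S.~Burris. Boolean powers. \emph{Algebra Universalis} 5 (1975), 341--360.

\bibitem[CK90]{CK} C.~C. Chang and H.~J. Keisler. \emph{Model Theory}, third edition. North-Holland, 1990.

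\bibitem[CM58]{CM} C.~C. Chang and A.~C. Morel. On closure under direct product. \emph{J. Symbolic Logic} 23 (1958), 149--154.

\bibitem[DFV24]{DFV} B.~De Bondt, I.~Farah and A.~Vignati. Saturation of reduced products. arXiv:2401.12539.

\bibitem[Far19]{Far} I.~Farah. \emph{Combinatorial Set Theory of C*-algebras}. Springer, 2019.

\bibitem[FGT25]{FGT} I.~Farah, K.~Gannon and P.~Touchard. Coordinate recognition: general theory, groups, and other surprises. arXiv:2506.13673.

\bibitem[Fro24]{Fro} I.~Fronteau. Preservation under reduced products in continuous logic. arXiv:2405.12720.

\bibitem[Gal70]{Gal} F.~Galvin. Horn sentences. \emph{Ann. Math. Logic} 1 (1970), 389--422.

\bibitem[Gha16]{Gha} S.~Ghasemi. Reduced products of metric structures: a metric Feferman--Vaught theorem. \emph{J. Symbolic Logic} 81 (2016), 856--875.

\bibitem[GK22]{GK} I.~Goldbring and H.~J. Keisler. Continuous sentences preserved under reduced products. \emph{J. Symbolic Logic} 87 (2022), 649--681.

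\bibitem[Kei65]{Kei} H.~J. Keisler. Reduced products and Horn classes. \emph{Trans. Amer. Math. Soc.} 117 (1965), 307--328.

\bibitem[Nel84]{Nel} G.~C. Nelson. Boolean powers, recursive models, and the Horn theory of a structure. \emph{Pacific J. Math.} 114 (1984), no.~1.

\bibitem[Oli76]{Oli} P.~Olin. Free products and elementary types of Boolean algebras. \emph{Math. Scand.} 38 (1976), 5--23.

\bibitem[Pal80]{Pal} E.~A. Palyutin. Categorical Horn classes. I. \emph{Algebra i Logika} 19 (1980), 582--614.

\bibitem[Por24]{Por} A.~Portillo Fern\'andez. $n$-dependent continuous theories and hyperdefinable sets. arXiv:2405.19830.

\bibitem[Str68]{Str} D.~Papert Strauss. Topological lattices. \emph{Proc. London Math. Soc. (3)} 18 (1968), 217--230.

\end{thebibliography}

\end{document}
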